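\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:strip}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title{Rotating Strips and the Liouville Property for Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Luo, Luo and Rao that a connected
planar network in equilibrium carries no nonconstant bounded harmonic function.
By the maximum principle, the positive and negative sets of such a function,
suitably normalized, would both cross a strip of fixed width in every direction.
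A half turn of the strip shows that this is impossible. The proof does not use
the Adel'son-Vel'skii theorem, and it needs neither a triangulation nor
symmetric weights.
\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, the constants are the only bounded harmonic functions on
$\R^2$. The same question can be asked on any graph $G=(V,E)$ whose edges carry
weights $c_{pq}=c_{qp}\ge0$. A function $u:V\to\R$ is \emph{harmonic} on this
network if
\begin{equation}\label{eq:harmonic}
 \sum_{q:\,\{p,q\}\in E}c_{pq}\bigl(u(q)-u(p)\bigr)=0
 \qquad\text{for all }p\in V,
\end{equation}
and the network has the \emph{Liouville property} if it admits no nonconstant
bounded harmonic function.

We consider \emph{geometric planar graphs}, that is, graphs embedded in $\R^2$
with straight edges, and we identify vertices with their positions. Such a graph
is \emph{locally finite} if no compact set meets infinitely many vertices or
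edges. We write $G_+$ for the graph obtained from $G$ by deleting the edges of
weight zero. The purpose of this note is to give a simple proof of the following
theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a locally finite geometric planar graph with nonnegative edge weights
$c$ in equilibrium, meaning that
\begin{equation}\label{eq:equilibrium}
 \sum_{q:\,\{p,q\}\in E}c_{pq}(q-p)=0\qquad\text{for all }p\in V.
\end{equation}
Then every component of $G_+$, with the weights $c$, has the Liouville property.
\end{theorem}

When $G$ is the 1-skeleton of a geometric triangulation of $\R^2$, this is the
main result of Liu--Luo--Luo--Rao \cite[Theorem~1.1]{LLLR}. As they explain, it
covers the cotangent weights of an arbitrary Delaunay triangulation, a case
settled earlier by Dai and Wu under additional hypotheses, as well as the weights
of other discrete conformal structures. They also show that these networks can be
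transient, so the theorem cannot be deduced from recurrence.

The proof in \cite{LLLR} has four stages. A bounded harmonic function on a
component is first extended to the whole triangulation, using auxiliary weights
and an iteration. Its piecewise affine interpolant is then shown to be a saddle
function. Next, a theorem of Adel'son-Vel'skii \cite{AV45} implies that the
interpolant depends on one variable only. Finally, the lines along which it bends
are analyzed. Most of the work lies in the theorem of Adel'son-Vel'skii, whose
proof occupies the appendix of \cite{LLLR}.

Our proof has two steps, and only the first involves harmonicity. We normalize a
nonconstant bounded harmonic function so that $\sup u=1$ and $\inf u=-1$, and we
pick one point where $u$ is near $1$ and one where it is near $-1$. The maximum
principle joins each point to both sides of every wide strip centered at the
origin, by paths on which $u$ keeps its sign. In the second step we observe that
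the positive crossing lies either to the left or to the right of the negative
one, and that this alternative persists when the strip is turned slightly. A half
turn brings the strip back to itself and exchanges left with right, which is a
contradiction. Apart from elementary point-set topology, the only outside input
is that two paths in a rectangle with alternating endpoints must meet.

Several ingredients have earlier sources. Cutting the graph of a function by a
tilted plane and studying the pieces is the method of Bernstein \cite{Ber27}; see
also Hopf \cite{Hop50} and Mickle \cite{Mic50}. Its relevance to networks was
brought out in \cite{LLLR}. Lemma~\ref{lem:PL} below is a Phragm\'en--Lindel\"of
argument with the usual linear barrier, and a similar statement for smooth saddle
surfaces is used in the proof of Bernstein's theorem in \cite{PZ}. The closest
relative of our second step is \cite[Lemma~A.2]{LLLR}, where a winding number is
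followed along a pencil of planes. Here the two sets $\{u>0\}$ and $\{u<0\}$ stay
fixed while the strip moves, and the invariant is just the order of two points on
a line.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:proof} states the topological fact about strips and deduces
Theorem~\ref{thm:main} from it. Section~\ref{sec:consequences} records two
further consequences of the argument. The topological fact is proved in
Appendix~\ref{sec:strip}.

\section{Rotating strips and a proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given $R>0$ and a unit vector $e\in\R^2$, put
\[
 S_e=\{z:|e\cdot z|\le R\},\qquad L_e=\{z:e\cdot z=R\}.
\]
Thus $S_e=S_{-e}$ is the strip bounded by the lines $L_e$ and $L_{-e}$. Let
$U:\R^2\to\R$ be continuous, and fix points $p_+,p_-$ with $|p_\pm|<R$. A
\emph{positive $e$-arm} is a path in $S_e\cap\{U>0\}$ from $p_+$ to $L_e$. A
\emph{negative $e$-arm} is a path in $S_e\cap\{U<0\}$ from $p_-$ to $L_e$.

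\begin{theorem}\label{thm:strip}
For any such $R$, $U$ and $p_\pm$, there is a unit vector $e$ that does not have
both a positive and a negative $e$-arm.
\end{theorem}

We show that a nonconstant bounded harmonic function would have arms of both
signs in all directions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a component of $G_+$, regarded as the subset of $\R^2$ formed by its
vertices and edges. It is connected, and by local finiteness it is closed and
locally path connected. We extend functions on the vertices of $H$ affinely along
its edges, and we call the extension harmonic if the original function is. By
\eqref{eq:equilibrium}, every affine function on $\R^2$ restricts to a harmonic
function on $H$. We need two forms of the maximum principle.

\begin{lemma}\label{lem:max}
Let $f:H\to\R$ be a continuous function that attains its maximum. If $f$ agrees
with some harmonic function near each of its maximum points, then $f$ is constant.
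\end{lemma}

\begin{proof}
Suppose that a harmonic function $h$ has a local maximum at $z\in H$. If $z$ is
interior to an edge, then $h$ is constant on that edge. If $z$ is a vertex, then
$h(q)-h(z)\le0$ for each neighbor $q$ in $H$, and \eqref{eq:harmonic} forces all
these differences to vanish. In both cases $h$ is constant near $z$. So the
nonempty closed set of maximum points of $f$ is also open, and it equals $H$.
\end{proof}

\begin{lemma}\label{lem:PL}
Let $w$ be harmonic on $H$ and let $\Omega$ be a component of
$\{z\in H:w(z)>0\}$. If $\Omega$ lies in a strip and $w$ is bounded on $\Omega$,
then $\Omega=H$.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y)$ in which the strip is vertical and the origin lies in
$\Omega$. The set $\Omega$ is open in $H$, and $w$ vanishes on its boundary in
$H$. Hence the function $g$ that equals $w$ on $\Omega$ and $0$ on
$H\setminus\Omega$ is continuous. It is bounded and vanishes outside the strip,
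so its restriction to $H\cap\{y=0\}$ attains a maximum $m>0$.

For $\epsilon>0$ let $g_\epsilon=g-\epsilon|y|$. The set $\{g_\epsilon\ge m\}$ is
nonempty and compact, so $g_\epsilon$ attains its maximum on $H$. Suppose that
this maximum exceeds $m$. Then every maximum point lies in
$\Omega\setminus\{y=0\}$, and near it $g_\epsilon$ is one of the harmonic
functions $w\pm\epsilon y$. By Lemma~\ref{lem:max}, $g_\epsilon$ is a constant
larger than $m$, which is false at the origin. Therefore $g\le m+\epsilon|y|$ on
$H$.

Letting $\epsilon\to0$, we see that $m$ is the maximum of $g$ on $H$. All maximum
points lie in $\Omega$, where $g=w$. Lemma~\ref{lem:max} now gives $g\equiv m>0$,
so $\Omega=H$.
\end{proof}

Suppose that $u$ is a nonconstant bounded harmonic function on $H$. After scaling
and adding a constant, $\sup u=1$ and $\inf u=-1$. Choose $p_\pm\in H$ and then
$R$ so that
\[
 u(p_+)>\tfrac34,\qquad u(p_-)<-\tfrac34,\qquad |p_\pm|<R/2.
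\]
Let $U$ be any continuous extension of $u$ to $\R^2$. (One exists by Tietze's
theorem. For a triangulation, assign the value $0$ to the vertices outside $H$
and interpolate affinely.)

Fix a unit vector $e$ and consider the affine function
\[
 A(z)=\frac{R-e\cdot z}{2R},
\]
which equals $1$ on $L_{-e}$ and $0$ on $L_e$. Since $A(p_+)<\frac34<u(p_+)$, the
point $p_+$ lies in a component $\Omega$ of $\{z\in H:u(z)>A(z)\}$. We have
\begin{equation}\label{eq:Omega}
 \Omega\subset\{z:e\cdot z>-R\}
 \qquad\text{and}\qquad
 u>0\ \text{ on }\ \Omega\cap S_e,
\end{equation}
because $A\ge1\ge u$ where $e\cdot z\le-R$, and $A\ge0$ on $S_e$. In particular
$p_-\notin\Omega$, so $\Omega\ne H$. As $u-A$ is harmonic and is bounded on
$H\cap S_e$, Lemma~\ref{lem:PL} shows that $\Omega$ is not contained in $S_e$.
Hence $\Omega$ contains a point $z$ with $e\cdot z>R$. Join $p_+$ to $z$ by a
path in $\Omega$ and stop the path when it first meets $L_e$. By
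\eqref{eq:Omega}, the result is a positive $e$-arm.

Replacing $u$ by $-u$ and exchanging $p_+$ with $p_-$, we obtain a negative
$e$-arm as well. Since $e$ was arbitrary, this contradicts
Theorem~\ref{thm:strip}.
\end{proof}

\begin{remark}
The argument is specific to bounded functions. It does not reprove the theorem of
Adel'son-Vel'skii, nor the variant for sublinear growth and bounded edge lengths
mentioned at the end of \cite[Section~2]{LLLR}.
\end{remark}

\section{Consequences of the proof}\label{sec:consequences}

Equations \eqref{eq:harmonic} and \eqref{eq:equilibrium} were only applied one
vertex at a time, so the identity $c_{pq}=c_{qp}$ was never used. The proof
therefore applies unchanged to random walks that are martingales but need not be
reversible.

\begin{corollary}
Let $H$ be a connected, locally finite geometric planar graph. Assign a number
$a_{pq}>0$ to each oriented edge so that $\sum_q a_{pq}(q-p)=0$ at every vertex
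$p$. If $u$ is bounded and $\sum_q a_{pq}(u(q)-u(p))=0$ at every vertex $p$, then
$u$ is constant.
\end{corollary}

The same reasoning recovers the Liouville theorem of Bernstein \cite{Ber27} for
equations that are not uniformly elliptic.

\begin{corollary}
Let $(a_{ij}(z))$ be a positive definite symmetric $2\times2$ matrix depending
continuously on $z\in\R^2$. Then every bounded $C^2$ solution of
$\sum_{i,j}a_{ij}\,\partial_i\partial_ju=0$ on $\R^2$ is constant.
\end{corollary}

\begin{proof}
Take $H=\R^2$ in Section~\ref{sec:proof}, and read ``harmonic'' as ``$C^2$
solution''. The solutions form a vector space containing the affine functions. By
Hopf's strong maximum principle \cite[Theorem~3.5]{GT}, a solution is constant
near any local maximum point. This gives Lemma~\ref{lem:max}, and the rest of the
proof is unchanged.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:strip}}\label{sec:strip}

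\begin{restated}
Let $U:\R^2\to\R$ be continuous and let $|p_\pm|<R$. Then there is a unit vector
$e$ that does not have both a positive and a negative $e$-arm.
\end{restated}

We use the following standard fact of plane topology (see, e.g., \cite{Mae84}):
if two paths in a closed rectangle have four distinct endpoints that alternate
along its boundary, then the paths meet. Consequently, two disjoint paths that
cross a closed strip from one side to the other have their endpoints in the same
order on both sides. Let $J$ denote the counterclockwise rotation by $\pi/2$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
 \fill[black!5] (-2.4,-1.5) rectangle (2.4,1.6);
 \draw (-2.4,-1.5)--(-2.4,1.6) node[above] {$L_{-e}$};
 \draw (2.4,-1.5)--(2.4,1.6) node[above] {$L_e$};
 \draw[thick] plot[smooth] coordinates
   {(-2.4,1.0) (-1.4,1.15) (-0.3,0.4) (1.1,0.95) (2.4,0.6)};
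 \draw[thick,dashed] plot[smooth] coordinates
   {(-2.4,-0.5) (-1.2,-0.85) (0.3,-0.35) (1.4,-0.6) (2.4,-1.0)};
 \fill (-2.4,1.0) circle (1.6pt) node[left] {$a'$};
 \fill (2.4,0.6) circle (1.6pt) node[right] {$a$};
 \fill (-2.4,-0.5) circle (1.6pt) node[left] {$b'$};
 \fill (2.4,-1.0) circle (1.6pt) node[right] {$b$};
 \fill (-0.3,0.4) circle (1.6pt) node[above=2pt] {$p_+$};
 \fill (0.3,-0.35) circle (1.6pt) node[below=2pt] {$p_-$};
 \node at (1.3,1.27) {$U>0$};
 \node at (-1.2,-1.2) {$U<0$};
 \draw[->] (3.6,-0.3)--(4.4,-0.3) node[right] {$e$};
 \draw[->] (3.6,-0.3)--(3.6,0.5) node[above] {$Je$};
\end{tikzpicture}
\caption{The four arms in $S_e$. The positive crossing is on the left when one
faces $e$, and on the right when one faces $-e$.}
\label{fig:arms}
\end{figure}

\begin{proof}
Suppose that arms of both signs exist in every direction. Fix $e$. Let
$a,b\in L_e$ be the ends of any positive and any negative $e$-arm, and let
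$a',b'\in L_{-e}$ be the ends of any positive and any negative $(-e)$-arm; see
Figure~\ref{fig:arms}. The two positive arms form a path in $S_e$ from $a'$ to
$a$, and the two negative arms form a path in $S_e$ from $b'$ to $b$. These paths
are disjoint, since $U$ has opposite signs on them. Hence
\begin{equation}\label{eq:order}
 \sgn\bigl((a-b)\cdot Je\bigr)=\sgn\bigl((a'-b')\cdot Je\bigr)\in\{1,-1\}.
\end{equation}
The right side does not involve the $e$-arms, so the left side depends only on
$e$. Call it $\sigma(e)$. As $J(-e)=-Je$, equation \eqref{eq:order} says that
$\sigma(e)=-\sigma(-e)$.

Now let $\rho$ be a rotation about the origin through a sufficiently small angle.
The two $e$-arms are compact and $U$ is continuous, so $U$ is positive on the
rotated positive arm and on the segment $[p_+,\rho p_+]$, and negative on the
rotated negative arm and on $[p_-,\rho p_-]$. Both segments lie in the disk
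$\{|z|<R\}\subset S_{\rho e}$. Attaching them to the rotated arms gives a
positive and a negative $\rho e$-arm, ending at $\rho a$ and $\rho b$. Therefore
\[
 \sigma(\rho e)=\sgn\bigl((\rho a-\rho b)\cdot J\rho e\bigr)=\sigma(e).
\]
Thus $\sigma$ is locally constant on the unit circle, hence constant. This
contradicts $\sigma(e)=-\sigma(-e)$.
\end{proof}

\end{document}
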